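# The Whittaker Plancherel theorem by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the Whittaker Plancherel theorem for a real reductive group, in its explicit form with Jacquet integrals, from Harish-Chandra's Plancherel theorem. The main step is an elementary identity. It shows that integration over a maximal unipotent subgroup against a generic character extends to all functions of uniform moderate growth. This extension gives the holomorphic continuation of Jacquet integrals, their tempered estimates, and the interchange of the unipotent and spectral integrals.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a real reductive group with compact centre, in the class considered by Wallach [W]. Thus there is a finite covering $\iota$ from $G$ onto an open subgroup of a transpose-stable algebraic subgroup of some $GL_n(\mathbb R)$. Fix an Iwasawa decomposition $G=NAK$, with $dg=a^{-2\rho}\,dn\,da\,dk$. Let $\chi$ be a *generic* unitary character of $N$, meaning that $d\chi$ is nonzero on every simple root space.

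For a representation $\pi$, let $\mathrm{Wh}(\pi)$ be the space of *Whittaker functionals*: the continuous functionals $\lambda$ on its smooth vectors with $\lambda\circ\pi(n)=\chi(n)\lambda$. The Schwartz space $\mathcal C(N\backslash G;\chi^{-1})$ consists of the smooth functions with $\psi(ng)=\chi(n)^{-1}\psi(g)$ for which the seminorms
$$\sup_{a,k}\ a^{-\rho}(1+|\log a|)^d\,|R_y\psi(ak)|\qquad(d\ge0,\ y\in\mathcal U(\mathfrak g))$$
are finite. Here $R$ is the right regular action.

Let $P=MA_PU$ be the Langlands decomposition of a standard parabolic subgroup, and let $\bar P=MA_P\bar U$ be its opposite. The restriction of $\chi$ to $N_M=N\cap M$ is generic. Let $(\sigma,H_\sigma)$ be an irreducible square integrable representation of $M$, of formal degree $d_\sigma$.

Let $I_\sigma$ be the space of smooth maps $v:K\to H_\sigma^\infty$ with $v(mk)=\sigma(m)v(k)$ for $m\in K\cap M$. For $\nu\in\mathfrak a_{P,\mathbb C}^*$ put
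$$v_\nu(\bar uamk)=a^{\nu-\rho_P}\sigma(m)v(k).$$
Right translation of $v_\nu$ defines the representation $\pi_\nu=\pi_{\sigma,\nu}$ on $I_\sigma$. Normalize $du$ so that the invariant pairing of $\pi_\nu$ with $\pi_{-\bar\nu}$ is
$$\langle v,w\rangle=\int_K\langle v(k),w(k)\rangle\,dk=\int_U\langle v_\nu(u),w_{-\bar\nu}(u)\rangle\,du,$$
and normalize $dn_M$ by $dn=dn_M\,du$.

Harish-Chandra's Plancherel theorem ([HC1]; [RRG, 13.4.1]) says that
$$f(1)=\int\operatorname{tr}\pi(f)\,d\pi\qquad(f\in C_c^\infty(G)),\tag{1}$$
where
$$\int\Phi(\pi)\,d\pi:=\sum_{[P]}\sum_{[\sigma]}d_\sigma\int_{\mathfrak a_P^*}\Phi(\pi_{\sigma,i\xi})\,\mu(\sigma,\xi)\,d\xi .$$
Here $[P]$ runs over the associate classes of standard cuspidal parabolic subgroups. The Plancherel density $\mu\ge0$ includes all normalizing constants.

**Theorem.**

**(a)** *The space $\mathrm{Wh}(\sigma)$ is finite dimensional. It has an inner product determined by*
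$$(\lambda,\lambda')\langle x,x'\rangle=d_\sigma\int_{N_M\backslash M}\lambda(\sigma(m)x)\,\overline{\lambda'(\sigma(m)x')}\,dm\qquad(x,x'\in H_\sigma^\infty).\tag{2}$$

**(b)** *For $\lambda\in\mathrm{Wh}(\sigma)$ and $v\in I_\sigma$, the Jacquet integral*
$$J_\nu(\lambda)(v)=\int_U\chi(u)^{-1}\lambda(v_\nu(u))\,du$$
*converges absolutely for $\nu$ near $-s\rho_P$, $s\gg0$, and extends to an entire function of $\nu$. For every $\nu$, $J_\nu(\lambda)\in\mathrm{Wh}(\pi_\nu)$.*

**(c)** *For each $\sigma$ choose orthonormal bases $(\lambda_j)$ of $\mathrm{Wh}(\sigma)$ and $(v_l)$ of $I_\sigma$, with each $v_l$ in a $K$-isotypic component. For $\pi=\pi_{\sigma,i\xi}$ and $\psi\in\mathcal C(N\backslash G;\chi^{-1})$ put*
$$W_{\pi,j,l}(g)=J_{i\xi}(\lambda_j)(\pi(g)v_l),\qquad \hat\psi(\pi,j,l)=\int_{N\backslash G}\psi(g)W_{\pi,j,l}(g)\,dg.$$
*Then*
$$\psi(g)=\int\sum_{j,l}\hat\psi(\pi,j,l)\,\overline{W_{\pi,j,l}(g)}\,d\pi,\tag{3}$$
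$$\int_{N\backslash G}\psi_1\overline{\psi_2}\,dg=\int\sum_{j,l}\hat\psi_1(\pi,j,l)\,\overline{\hat\psi_2(\pi,j,l)}\,d\pi.\tag{4}$$
*All sums and integrals converge absolutely.*

Part (c) is the main theorem of [W, §12] together with its $L^2$ corollary, with $\chi$ and $\chi^{-1}$ interchanged. We do not need the $K$-finiteness of $\psi$ assumed there. Wallach deliberately leaves normalizing constants aside, and his inner product omits the factor $d_\sigma$ in (2). That factor makes (3) exact, as the case of compact $G$ shows.

### 1.2. Previous proofs and what is new

The formula was found independently by Harish-Chandra [HC2] and Wallach [RRG, Ch. 15]. Both original treatments were incomplete; see the introductions of [W] and [B1]. Wallach's corrected proof [W] uses:

- the holomorphic continuation of Jacquet integrals, whose proof takes more than twenty pages of [RRG];
- asymptotic estimates for Whittaker functions, including their dependence on parameters;
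- a convergence theorem of Beuzart-Plessis [BP1, B.3.1], used to compute the Whittaker transform of a wave packet.

The shortest earlier approach I know is that of Sakellaridis and Venkatesh [SV, §6.3], carried out for quasi-split real groups by Beuzart-Plessis [BP2, §2.14]. It applies a regularized integral over $N$ to (1). The regularization is defined on tempered functions and rests on the estimate in [BP1, Appendix B]. To obtain the explicit formula (3) this way, one still needs the theory of Jacquet integrals.

Van den Ban gives another proof of the continuation, with uniform tempered estimates, in [B1], and proves the Maass–Selberg relations in [B2].

We keep the idea of applying a regularized integral to (1). **The new ingredient is Lemma 2, which regularizes the integral on all functions of uniform moderate growth (Proposition 3).** Its proof uses only the product rule and finite dimensional representations of $\mathfrak{sl}_2$. It replaces each of the three items above:

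- It applies to nonunitary representations, so it continues the Jacquet integrals.
- It differentiates only along the opposite minimal parabolic subgroup, so it gives the tempered estimate without asymptotic expansions.
- It expresses the regularized integral as an absolutely convergent one, so the spectral interchange is Fubini's theorem.

We assume no theorem about Whittaker functionals. We do not use Whittaker cusp forms or the Casselman–Wallach theorem.

Lemma 2 is suggested by Kostant's slice theorem [Ko], which we do not use. Proposition 3 is an archimedean counterpart of the $p$-adic stable integral of Lapid and Mao [LM]. For $GL_n$, different direct continuations of Jacquet integrals are due to Jacquet [J] and, by integration by parts on Schubert cells, to Kim [Ki].

### 1.3. Standard facts

Put
$$|g|=\|\iota(g)\|_{HS}^2+\|\iota(g)^{-1}\|_{HS}^2.$$
This function is proper and submultiplicative. Since $\log\iota(n)$ is polynomial in $\iota(n)$, we have $\int_N|n|^{-s}dn<\infty$ for large $s$.

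For a smooth vector of a unitary representation, let $\|v\|_p$ be the maximum of $\|yv\|$ over the monomials $y$ of degree at most $p$ in a fixed basis of $\mathfrak g$. Then $\|\pi(g)v\|_p\le C|g|^p\|v\|_p$, with $C$ independent of $\pi$.

Besides (1), basic structure theory and Schur orthogonality, we use the following facts. None involves $\chi$.

**(S1)** The $K$-finite coefficients of an irreducible square integrable representation lie in Harish-Chandra's Schwartz space $\mathcal C(G)$. For each $d$ there is a continuous seminorm $q_d$ on $\mathcal C(G)$ with
$$\int_N|f(nak)|\,dn\le q_d(f)\,a^\rho(1+|\log a|)^{-d}.$$
See [RRG, 5.5.4, 7.2.1].

**(S2)** There are $C,d,p_0$ such that
$$|\langle\pi(a)v,w\rangle|\le Ca^\rho(1+|\log a|)^d\|v\|_{p_0}\|w\|_{p_0}\qquad(a\in A)$$
for smooth vectors of a tempered unitary representation $\pi$, such as $\pi_{\sigma,i\xi}$. This is the bound by Harish-Chandra's function $\Xi$ in [CHH] and [Su], combined with the estimate for $\Xi$ in [RRG, §4.5].

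**(S3)** An irreducible admissible $(\mathfrak g,K)$-module is finitely generated over $\mathcal U(\mathfrak n)$ [RRG, 3.7.2].

**(S4)** Write $g\in\bar U a_P(g)m_P(g)K$. There are $C,c>0$ with $|a_P(g)|,|m_P(g)|\le C|g|^c$ for $g\in G$, and $|u|\le Ca_P(u)^{c\rho_P}$ for $u\in U$; cf. [RRG, 4.A.2]. (The last inequality holds because the $U$-orbit map of a unit vector $e\in\bigwedge^{\rm top}\bar{\mathfrak u}$ is a closed algebraic embedding, and $\|\mathrm{Ad}(u)^{-1}e\|=a_P(u)^{2\rho_P}$.)

Sections 2 and 3 apply to the groups $M$ as well as to $G$.

## 2. The regularized integral

Let $B$ be the invariant form $\operatorname{tr}(d\iota(X)d\iota(X'))$ on $\mathfrak g$, and let $\theta$ be the Cartan involution. For each simple root $\alpha$, let $H_\alpha\in\mathfrak a$ be its $B$-dual. Let $H$ be the element in the span of the $H_\alpha$ with $\alpha(H)=1$ for all simple $\alpha$. The eigenspaces of $\operatorname{ad}H$ give a grading $\mathfrak g=\bigoplus\mathfrak g_j$, with
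$$\mathfrak n=\bigoplus_{j>0}\mathfrak g_j,\qquad \mathfrak b:=\bigoplus_{j\le0}\mathfrak g_j.$$
We have $d\chi=iB(Y,\cdot)$ on $\mathfrak n$, where $Y=\sum_{\alpha\text{ simple}}Y_\alpha\in\mathfrak g_{-1}$ and $Y_\alpha$ has weight $-\alpha$. Genericity means that every $Y_\alpha$ is nonzero.

**Lemma 1.** *There is $E\in\mathfrak g_1$ such that $(E,2H,Y)$ is an $\mathfrak{sl}_2$-triple.*

*Proof.* A difference of distinct simple roots is not a root, so $[\theta Y_\alpha,Y_{\alpha'}]=0$ for $\alpha\ne\alpha'$. Also $[\theta Y_\alpha,Y_\alpha]=B(\theta Y_\alpha,Y_\alpha)H_\alpha\ne0$. So a linear combination $E$ of the $\theta Y_\alpha$ satisfies $[E,Y]=2H$. ∎

Write
$$L_XF(g)=\tfrac d{dt}F(e^{tX}g)\big|_{t=0},\qquad R_XF(g)=\tfrac d{dt}F(ge^{tX})\big|_{t=0}.$$
Let $\mathbb D$ be the unital complex algebra generated by these operators. Let $\mathbb D^-$ be the unital subalgebra generated by those with $X\in\mathfrak b$. For $F\in C_c^\infty(G)$ put
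$$\Lambda(F)=\int_N\chi(n)^{-1}F(n)\,dn.$$
Then
$$\Lambda(R_XF)=\Lambda(L_XF)=d\chi(X)\Lambda(F)\qquad(X\in\mathfrak n).\tag{5}$$

In the sums below, $X$ runs over a homogeneous basis of $\mathfrak g$, and $X^*$ is the corresponding element of the $B$-dual basis. Note that
$$\sum_{X\in\mathfrak n}d\chi(X)X^*=iY.\tag{6}$$

**Lemma 2.** *Let $q$ be a matrix coefficient of a finite dimensional representation of $G$. There is $D_q\in\mathbb D^-$ such that*
$$\Lambda(qF)=\Lambda(D_qF)\qquad\text{for all }F\in C_c^\infty(G).$$

*Proof.* Let $\mathcal P$ be the finite dimensional span of the two-sided translates of $q$. We prove the assertion for every element of $\mathcal P$.

Conjugation gives a representation $C_X=R_X-L_X$ of $\mathfrak g$ on $\mathcal P$. Let $\mathcal P_s$ be the eigenspace of $C_H$ with eigenvalue $-s$. By Lemma 1 and $\mathfrak{sl}_2$ theory,
$$\mathcal P=\bigoplus_{s\in\frac12\mathbb Z}\mathcal P_s,\qquad \mathcal P_s=C_Y\mathcal P_{s-1}\quad\text{for }s>0.$$
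For $X\in\mathfrak g_j$, both $L_X$ and $R_X$ map $\mathcal P_s$ into $\mathcal P_{s-j}$.

We induct on $s$. For $h\in\mathcal P_s$ we have $h(n)=e^{st}h(e^{-tH}ne^{tH})$. Letting $t\to+\infty$ shows that $h$ is constant on $N$ if $s\le0$. This settles the case $s\le 0$.

Now let $s>0$ and $h\in\mathcal P_{s-1}$. We must treat $C_Yh$. At the point $g$ we have $L_X=R_{\mathrm{Ad}(g)^{-1}X}$, so invariance of $B$ gives
$$\sum_X(R_{X^*}h)(R_XF)=\sum_X(L_{X^*}h)(L_XF).$$
Apply $\Lambda$ to both sides. In the terms with $X\in\mathfrak n$, integrate by parts using (5). By (6), the result is
$$\begin{aligned}i\Lambda\big((C_Yh)F\big)={}&\sum_{X\in\mathfrak n}\Lambda\big((R_XR_{X^*}h-L_XL_{X^*}h)F\big)\\&-\sum_{X\in\mathfrak b}\Lambda\big((R_{X^*}h)R_XF-(L_{X^*}h)L_XF\big).\end{aligned}$$
The right side is a sum of terms $\Lambda(h'DF)$ with $D\in\mathbb D^-$ and $h'\in\mathcal P_{s'}$, $s'\le s-1$. By induction, each such term equals $\Lambda(D_{h'}DF)$. ∎

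For $SL_2(\mathbb R)$, the first step of this induction is the identity $i\int e^{-ix}xF\,dx=\int e^{-ix}(F+xF')\,dx$. The point is that $x\,d/dx$ is the restriction of $L_H-R_H$ to $N$.

Let $\mathcal E_r$ be the space of $F\in C^\infty(G)$ for which the seminorms $\sup_g|g|^{-r}|DF(g)|$, $D\in\mathbb D$, are finite. Put $\mathcal E=\bigcup_{r\ge0}\mathcal E_r$. We say that $F_t\to F$ *boundedly* if $F_t\to F$ in $C^\infty(G)$ and the family is bounded in some $\mathcal E_r$.

Every derivative $D|g|$ is a sum of quadratic forms in the entries of $\iota(g)$ and of $\iota(g)^{-1}$. It is therefore $O(|g|)$. By the chain rule, $D(|g|^{-s})=O(|g|^{-s})$.

Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\eta_t(g)=\eta(|g|/t)$ for $t\ge1$. The chain rule also shows that the compactly supported functions $\eta_t$ are bounded in $\mathcal E_0$. Thus $\eta_tF\to F$ boundedly for every $F\in\mathcal E$.

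**Proposition 3.** *The limit $\Lambda(F)=\lim_{t\to\infty}\Lambda(\eta_tF)$ exists for all $F\in\mathcal E$, and has the following properties.*

1. *For each $r$ there are finitely many monomials $D_j\in\mathbb D^-$ and functions $\phi_j$ on $N$, with $\int_N|\phi_j(n)||n|^r\,dn<\infty$, such that*
$$\Lambda(F)=\sum_j\int_N\phi_j(n)\,D_jF(n)\,dn\qquad(F\in\mathcal E_r).\tag{7}$$
2. *$\Lambda$ is continuous under bounded convergence.*
3. *$\Lambda(F(n_1\,\cdot\,n_2))=\chi(n_1n_2)\Lambda(F)$ for $n_1,n_2\in N$.*
4. *If $F|_N$ is integrable, then $\Lambda(F)=\int_N\chi^{-1}F\,dn$.*

*Proof.* Choose a positive integer $s$ with $\int_N|n|^{r-s}dn<\infty$. The function $q(g)=|g|^s$ is a finite dimensional matrix coefficient. For $F\in C_c^\infty(G)$, Lemma 2 gives
$$\Lambda(F)=\Lambda(q\cdot q^{-1}F)=\Lambda(D_q(q^{-1}F)).$$
The Leibniz rule turns this into (7), with $\phi_j(n)=O(|n|^{-s})$.

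For $F\in\mathcal E_r$, apply this formula to $\eta_tF$. Dominated convergence gives the existence of the limit, property 1, and then property 2. Property 3 passes from $\eta_tF$ to $F$ by property 2. Property 4 is dominated convergence. ∎

For smooth vectors $v,w$ of a unitary representation $\pi$, the coefficient $\langle\pi(\cdot)v,w\rangle$ lies in $\mathcal E_0$. Define
$$\beta_\pi(v,w)=\Lambda\big(\langle\pi(\cdot)v,w\rangle\big).$$
By Proposition 3, both $\beta_\pi(\cdot,w)$ and $\overline{\beta_\pi(v,\cdot)}$ are Whittaker functionals, and
$$|\beta_\pi(v,w)|\le C\|v\|_p\|w\|_p\tag{8}$$
with $C$ and $p$ independent of $\pi$.

## 3. Tempered and square integrable representations

The next lemma is a form of the familiar argument for the decay of Whittaker functions (see, for example, [W, §4]).

**Lemma 4.** *Given finitely many $y_j\in\mathcal U(\mathfrak b)$, there are elements $z_a\in\mathcal U(\mathfrak n)$, $a\in A$, with the following properties. Every Whittaker functional satisfies $\lambda\circ z_a=\lambda$, and the elements*
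$$y_{j,ak}:=\mathrm{Ad}(ak)^{-1}(y_jz_a)\qquad(a\in A,\ k\in K)$$
*form a bounded subset of a finite dimensional subspace of $\mathcal U(\mathfrak g)$.*

*Proof.* For each simple $\alpha$, choose a complex root vector $X_\alpha$ with $d\chi(X_\alpha)=1$. The weights occurring in the $y_j$ have the form $-\sum b_\alpha\alpha$ with $0\le b_\alpha\le b$, for some integer $b$. Put $z_a=\prod_{\alpha:\,a^\alpha>1}X_\alpha^b$, in a fixed order. Only finitely many elements $z_a$ occur. The operator $\mathrm{Ad}(a)^{-1}$ multiplies each weight component of $y_jz_a$ by a number
$$\prod_\alpha a^{b_\alpha\alpha}\prod_{\alpha:\,a^\alpha>1}a^{-b\alpha}\le1.$$
Since $K$ is compact, the lemma follows. ∎

**Proposition 5.** *There are $C,d,p$ such that, for tempered unitary $\pi$,*
$$|\beta_\pi(\pi(ak)v,w)|\le Ca^\rho(1+|\log a|)^d\|v\|_p\|w\|_p.$$

*Proof.* Use (7) with $r=p_0$. The operator $D_j$ sends $\langle\pi(\cdot)v,w\rangle$ to $\langle\pi(\cdot)y_jv,y_j'w\rangle$, with $y_j,y'_j\in\mathcal U(\mathfrak b)$. By Lemma 4,
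$$\begin{aligned}\beta_\pi(\pi(ak)v,w)&=\beta_\pi(z_a\pi(ak)v,w)\\&=\sum_j\int_N\phi_j(n)\big\langle\pi(ak)y_{j,ak}v,\ \pi(n)^{-1}y_j'w\big\rangle\,dn.\end{aligned}$$
Now apply (S2) and the bound $\|\pi(n)^{-1}y_j'w\|_{p_0}\le C|n|^{p_0}\|y_j'w\|_{p_0}$. ∎

We state the next result for $G$ and will apply it to $M$. The unfolding in the second half of its proof follows Wallach [W, §8].

**Proposition 6.** *Let $\sigma$ be an irreducible square integrable representation of $G$. Then part (a) of the Theorem holds for $\sigma$. For $z\in H_\sigma^\infty$ put $\lambda_z=\beta_\sigma(\cdot,z)$. If $(\lambda_j)$ is an orthonormal basis of $\mathrm{Wh}(\sigma)$, then*
$$\lambda_z=\sum_j\overline{\lambda_j(z)}\,\lambda_j.\tag{9}$$
*In particular, every element of $\mathrm{Wh}(\sigma)$ has the form $\lambda_z$.*

*Proof.* A Whittaker functional is determined by its values on the finitely many generators in (S3). So $\mathrm{Wh}(\sigma)$ is finite dimensional.

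Let $\lambda\in\mathrm{Wh}(\sigma)$. By continuity and Hahn–Banach, $\lambda(x)$ is a finite sum of terms $\langle yx,w\rangle$ with $y\in\mathcal U(\mathfrak g)$ and $w\in H_\sigma$. Choose $\varphi\in C_c^\infty(N)$ with $\int\varphi\chi=1$, so that $\lambda(x)=\int_N\varphi(n)\lambda(\sigma(n)x)\,dn$. Write $y\sigma(n)=\sigma(n)\,\mathrm{Ad}(n)^{-1}y$, expand using $\mathcal U(\mathfrak g)=\mathcal U(\mathfrak n)\mathcal U(\mathfrak b)$, and remove the $\mathcal U(\mathfrak n)$ factors by integration by parts on $N$. This gives a finite sum
$$\lambda(x)=\sum_j\int_N\varphi_j(n)\langle\sigma(n)y_jx,w_j\rangle\,dn,$$
with $\varphi_j\in C_c^\infty(N)$, $y_j\in\mathcal U(\mathfrak b)$ and $w_j\in H_\sigma$.

Apply this formula to $z_a\sigma(ak)x$. By Lemma 4 and Cauchy–Schwarz,
$$|\lambda(\sigma(ak)x)|^2\le C\sum_{j,y}\int_N|\langle\sigma(nak)yx,w_j\rangle|^2\,dn,$$
where $y$ runs over a fixed finite subset of $\mathcal U(\mathfrak g)$. Integrating against $a^{-2\rho}da\,dk$ and using Schur orthogonality, we obtain
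$$\int_{N\backslash G}|\lambda(\sigma(g)x)|^2\,dg\le C'\sum_y\|yx\|^2.$$
The integral in (2) is therefore a continuous invariant sesquilinear form in $x,x'$. By Schur's lemma it is a multiple of $\langle x,x'\rangle$. The resulting form $(\lambda,\lambda')$ is clearly positive definite. This proves (a).

Now take $x$ and $z$ to be $K$-finite, with $\|x\|=1$. By (S1), the function $g\mapsto\int_N|\langle\sigma(ng)x,z\rangle|\,dn$ is finite and lies in $L^2(N\backslash G)$. Proposition 3(4) and Fubini's theorem give
$$(\lambda,\lambda_z)=d_\sigma\int_G\lambda(\sigma(g)x)\,\overline{\langle\sigma(g)x,z\rangle}\,dg.$$
Let $\Pi$ be the projection onto the finitely many $K$-types occurring in $z$. Write $z=\Pi z$ as an integral over $K$ and substitute $g\mapsto kg$. This replaces $\lambda$ by $\lambda\circ\Pi$ in the integral. Since $\Pi$ has finite rank, $\lambda\circ\Pi=\langle\cdot,z'\rangle$ for some vector $z'$. Schur orthogonality now gives
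$$(\lambda,\lambda_z)=\langle z,z'\rangle=\lambda(z).$$
This is (9) for $K$-finite $z$, and the general case follows by continuity. The last assertion holds because the $\lambda_j$ are linearly independent. ∎

## 4. Jacquet integrals

Fix $P$ and $\sigma$. Let $\Lambda^M$ be the regularized integral for $M$, so that $\lambda_z(x)=\Lambda^M(\langle\sigma(\cdot)x,z\rangle)$.

For $\varphi\in C_c^\infty(U)$ and $z\in H_\sigma^\infty$, let $w=w(\varphi,z,\nu)\in I_\sigma$ be the vector such that $w_{-\bar\nu}$ is supported in the open cell $\bar PU$ and equals $\varphi(u)z$ on $U$. It depends continuously on $\nu$. For $v\in I_\sigma$ put
$$F_\nu(g)=\langle\pi_\nu(g)v,w\rangle=\int_U\overline{\varphi(u')}\,\langle v_\nu(u'g),z\rangle\,du',\qquad c_\varphi=\int_U\chi^{-1}\varphi\,du.$$

**Proposition 7.** *Part (b) of the Theorem holds. For all $\nu$,*
$$\Lambda(F_\nu)=\overline{c_\varphi}\;J_\nu(\lambda_z)(v).\tag{10}$$

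*Proof.* Left and right derivatives of $F_\nu$ are obtained by differentiating $w$ and $v$. By (S4), the $F_\nu$ are therefore bounded in some $\mathcal E_r$ when $\nu$ stays in a compact set. By (7), the entire functions $\nu\mapsto\Lambda(\eta_tF_\nu)$ are locally uniformly bounded. Their limit $\Lambda(F_\nu)$ is thus entire. For fixed $\nu$ it is a Whittaker functional of $v$, by Proposition 3.

Every $\lambda$ is some $\lambda_z$, and we can arrange $c_\varphi=1$. So it suffices to prove convergence of the Jacquet integral, and (10), for $\nu$ near $-s\rho_P$ with $s$ large.

In the integral defining $\Lambda(\eta_tF_\nu)$, substitute $u'n=n_Mu$. This gives
$$\Lambda(\eta_tF_\nu)=\int_U\!\int_U\overline{\varphi(u')}\,\chi(u')\chi(u)^{-1}\,\Lambda^M(f_{t,u,u'})\,du\,du',$$
where
$$f_{t,u,u'}(m)=\eta_t(u'^{-1}mu)\,\langle\sigma(m)v_\nu(u),z\rangle.$$
The derivatives of order at most $p$ of $m\mapsto\eta_t(u'^{-1}mu)$ are $O(|u|^p)$, uniformly in $m$, $t$ and $u'\in\operatorname{supp}\varphi$. Proposition 3 for $M$ therefore gives
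$$|\Lambda^M(f_{t,u,u'})|\le C|u|^p\|v_\nu(u)\|_p,\qquad \lim_{t\to\infty}\Lambda^M(f_{t,u,u'})=\lambda_z(v_\nu(u)),$$
with $p$ independent of $\nu$.

If $s\ge 0$ and $|\nu+s\rho_P|<1$, then (S4) gives $\|v_\nu(u)\|_p=O(|u|^{c'-s/c})$, with $c'$ independent of $s$. For large $s$ the majorant is integrable on $U$. Dominated convergence proves both assertions. ∎

The next lemma is well known. It follows from Harish-Chandra's [HC2, Theorem 1], as explained in [B1]. We give a direct proof by the Casimir argument that goes back to Shalika [Sh].

**Lemma 8.** *If $T\in\mathrm{Wh}(\pi_\nu)$ vanishes on all vectors with compact support in the open cell $\bar P\backslash\bar PU$, then $T=0$.*

*Proof.* The space $I_\sigma$ is a module over $C^\infty(\bar P\backslash G)$, and $\mathfrak g$ acts compatibly with the Leibniz rule. The support of $T$ is a closed union of $N$-orbits. By the Bruhat decomposition there are finitely many orbits.

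Suppose $T\ne0$, and choose an orbit $O$ that is open in the support. It contains a point $o=\bar P\omega$ with $\omega\in N_K(\mathfrak a)$, and it is not the open cell. The vector fields from $\mathfrak g_0$ are tangent to $O$.

*The field $Y$ is not tangent to $O$ at $o$.* Otherwise $Y\in\mathfrak n+\mathfrak q$, where $\mathfrak q=\mathrm{Ad}(\omega)^{-1}\bar{\mathfrak p}$. The algebra $\mathfrak q$ is the sum of $\mathfrak g_0$ and certain full root spaces. Since every $Y_\alpha$ is nonzero, $\mathfrak q$ would contain all negative simple root spaces, and hence $\mathfrak b$. Then $O$ would be open.

We can thus choose coordinates $(t,x,x')$ on a neighbourhood $V$ of $o$ such that
$$Y=\partial_t,\qquad V\cap\operatorname{supp}T=V\cap O=\{t=0,\ x=0\}.$$
Let $I_0$ be the space of vectors with compact support in $V$. Let $I_p$ be the span of the vectors $t^bx^\gamma v$ with $b+|\gamma|=p$ and $v\in I_0$. By tangency, $I_p$ is stable under $\mathfrak g_0$. For $v\in I_0$, the distributions $h\mapsto T(hv)$ are supported in $O$, and their orders are bounded independently of $v$. Hence $T(I_p)=0$ for large $p$.

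The Casimir element acts on $\pi_\nu$ by a scalar. It equals $2\sum_{X\in\mathfrak n}XX^*$ modulo $\mathcal U(\mathfrak g_0)$. By (6), it follows that $T\circ Y=T\circ y$ for some $y\in\mathcal U(\mathfrak g_0)$. So $T(I_{p+1})=0$ implies $T(YI_{p+1})=0$. The identity
$$(b+1)\,t^bx^\gamma v=Y(t^{b+1}x^\gamma v)-t^{b+1}x^\gamma\,Yv$$
then gives $T(I_p)=0$. By descending induction $T(I_0)=0$, which contradicts $o\in\operatorname{supp}T$. ∎

**Proposition 9.** *For imaginary $\nu$ and all $v,w\in I_\sigma$,*
$$\beta_{\pi_\nu}(v,w)=\sum_jJ_\nu(\lambda_j)(v)\,\overline{J_\nu(\lambda_j)(w)}.\tag{11}$$

*Proof.* The complex conjugates of both sides are Whittaker functionals of $w$. By Lemma 8 and the density of $C_c^\infty(U)\otimes H_\sigma^\infty$ in $C_c^\infty(U,H_\sigma^\infty)$, we may assume $w=w(\varphi,z,\nu)$.

The Jacquet integral of this fixed vector runs over a compact set, so it equals its continuation at every parameter. Since $-\bar\nu=\nu$, we get $J_\nu(\lambda_j)(w)=c_\varphi\lambda_j(z)$. Now (11) follows from (10) and (9). ∎

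## 5. Proof of the inversion formula

It remains to prove part (c).

**Step 0: a summability estimate.** This is the usual parametrix argument, as in [A, §4]. Let $\Delta=1-\sum Z^2$, where $Z$ runs over an orthonormal basis of $\mathfrak g$ for $-B(\cdot,\theta\,\cdot)$. It is a linear combination of $1$ and the Casimir elements of $G$ and $K$. Hence $\pi(\Delta)v_l=\delta_lv_l$, with $\delta_l=\delta_l(\pi)\ge1$. We claim that for each $p$ there is an integer $s$ with
$$\int\sum_l\delta_l^{-2s}\|v_l\|_p^2\,d\pi<\infty.\tag{12}$$

For large $s$, cut off a local fundamental solution of the elliptic operator $R_\Delta^s$. This gives $h_1,h_2\in C_c^p(G)$ such that $R_\Delta^sh_1+h_2$ is the Dirac distribution at $1$. Therefore
$$\delta_l^{-s}v_l=\pi(h_1)v_l+\delta_l^{-s}\pi(h_2)v_l.$$
The sum in (12) is thus at most a constant times $\sum_h\|\pi(h)\|_{HS}^2$, where $h$ runs over the left derivatives of $h_1,h_2$ of order at most $p$. For $h\in C_c^\infty(G)$, (1) gives $\int\|\pi(h)\|_{HS}^2\,d\pi=\|h\|_2^2$. By Fatou's lemma, the inequality $\le$ holds for $h\in C_c(G)$. This proves (12).

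**Step 1: compact support.** Let $\psi$ have compact support modulo $N$. Choose $\varphi\in C_c^\infty(N)$ with $\int\varphi\chi=1$, and put $f(nak)=\varphi(n)\psi(ak)$. Then $f\in C_c^\infty(G)$ and
$$\psi(g)=\int_N\chi(n)f(ng)\,dn.$$
Applying (1) to a left translate of $f$ and conjugating gives
$$\overline{f(xg)}=\int\sum_l\langle\pi(x)\pi(g)v_l,\ \pi(f)v_l\rangle\,d\pi.\tag{13}$$

Since $\pi(f)v_l=\delta_l^{-2s}\pi(R_\Delta^{2s}f)v_l$ and $\|v_l\|_p\ge1$, we have
$$\|\pi(g)v_l\|_p\,\|\pi(f)v_l\|_p\le C_{f,p,s}\,|g|^p\,\delta_l^{-2s}\|v_l\|_p^2.\tag{14}$$
By (12), the expansion (13) and all its left and right derivatives in $x$ have integrable majorants independent of $x$. By (7) and Fubini's theorem, we may apply $\Lambda$ in the variable $x$ term by term. Conjugating again and using (11), we get
$$\psi(g)=\int\sum_l\Big(\sum_jJ_{i\xi}(\lambda_j)(\pi(f)v_l)\,\overline{W_{\pi,j,l}(g)}\Big)\,d\pi.$$
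Moreover,
$$J_{i\xi}(\lambda_j)(\pi(f)v_l)=\int_Gf\,W_{\pi,j,l}\,dg=\hat\psi(\pi,j,l).\tag{15}$$
This proves (3) for $\psi$, with the finite sum over $j$ taken first.

Multiply this formula by $\overline{\psi(g)}$ and integrate over $N\backslash G$. The interchange of integrals is justified by (8), (14) and (12). We obtain
$$\|\psi\|_2^2=\int\sum_{j,l}|\hat\psi(\pi,j,l)|^2\,d\pi.\tag{16}$$
Integration by parts also gives
$$\widehat{R_\Delta\psi}(\pi,j,l)=\delta_l\,\hat\psi(\pi,j,l).\tag{17}$$

**Step 2: Schwartz functions.** By (10) and Proposition 6, each $J_{i\xi}(\lambda_j)$ has the form $\beta_\pi(\cdot,w)$. Proposition 5 then shows that the integral $\hat\psi(\pi,j,l)$ converges absolutely and is continuous in $\psi\in\mathcal C(N\backslash G;\chi^{-1})$. The $L^2$ norm is also continuous on this space.

Functions of compact support modulo $N$ are dense. To see this, let $a(g)$ be the $A$-component of $g$, and multiply $\psi$ by $\zeta(t^{-1}\log a(g))$, where $\zeta\in C_c^\infty(\mathfrak a)$ equals $1$ near $0$. The products converge to $\psi$ as $t\to\infty$, because the identity $a(na_0kx)=a_0\,a(kx)$ shows that all right derivatives of $\log a(g)$ of positive order are bounded.

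Along such an approximation the transforms converge pointwise, and by (16) they are Cauchy in $L^2$. So (16) and (17) hold for every Schwartz function. Polarization gives (4).

Finally, (11) and (8) give
$$\sum_j|W_{\pi,j,l}(g)|^2=\beta_\pi(\pi(g)v_l,\pi(g)v_l)\le C|g|^{2p}\|v_l\|_p^2.$$
Choose $s$ as in (12). By Cauchy–Schwarz, (16) and (17),
$$\int\sum_{j,l}|\hat\psi(\pi,j,l)|\,|W_{\pi,j,l}(g)|\,d\pi\le C'|g|^p\,\|R_\Delta^s\psi\|_2.$$
Thus the right side of (3) converges absolutely and is continuous in $\psi$. By Step 1 it equals $\psi(g)$ on a dense subspace, hence for every $\psi$. This proves the Theorem. ∎

**The distributional form.** For $f\in\mathcal C(G)$, the function $\psi(g)=\int_N\chi(n)f(ng)\,dn$ lies in $\mathcal C(N\backslash G;\chi^{-1})$ by (S1). Identity (15) extends to such $f$ by continuity. Substituting it into (3) gives the form of the theorem stated in [W, §11].

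## References

[A] J. Arthur, *A trace formula for reductive groups I*, Duke Math. J. 45 (1978), 911–952.

[B1] E. P. van den Ban, *Uniform temperedness of Whittaker integrals for a real reductive group*, arXiv:2304.11044.

[B2] E. P. van den Ban, *Maass–Selberg relations for Whittaker functions on a real reductive group*, arXiv:2511.19224.

[BP1] R. Beuzart-Plessis, *A local trace formula for the Gan–Gross–Prasad conjecture for unitary groups: the archimedean case*, arXiv:1506.01452.

[BP2] R. Beuzart-Plessis, *Plancherel formula for $GL_n(F)\backslash GL_n(E)$ and applications to the Ichino–Ikeda and formal degree conjectures for unitary groups*, arXiv:1812.00047.

[CHH] M. Cowling, U. Haagerup and R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988), 97–110.

[HC1] Harish-Chandra, *Harmonic analysis on real reductive groups III*, Ann. of Math. 104 (1976), 117–201.

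[HC2] Harish-Chandra, manuscripts on the Whittaker integral, in *Collected Papers V*, Springer, 2018, 141–307.

[J] H. Jacquet, *Integral representation of Whittaker functions*, in *Contributions to Automorphic Forms, Geometry, and Number Theory*, Johns Hopkins Univ. Press, 2004.

[Ki] D. Kim, *Schubert cells and Whittaker functionals for $GL(n,\mathbb R)$, part II: Existence via integration by parts*, arXiv:2411.09862.

[Ko] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978), 101–184.

[LM] E. Lapid and Z. Mao, *A conjecture on Whittaker–Fourier coefficients of cusp forms*, arXiv:1309.3190.

[RRG] N. R. Wallach, *Real Reductive Groups I, II*, Academic Press, 1988, 1992.

[Sh] J. A. Shalika, *The multiplicity one theorem for $GL_n$*, Ann. of Math. 100 (1974), 171–193.

[Su] B. Sun, *Bounding matrix coefficients for smooth vectors of tempered representations*, Proc. Amer. Math. Soc. 137 (2009), 353–357.

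[SV] Y. Sakellaridis and A. Venkatesh, *Periods and harmonic analysis on spherical varieties*, Astérisque 396 (2017).

[W] N. R. Wallach, *The Whittaker Plancherel Theorem*, arXiv:1705.06787.
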